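\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sel}{\mathrm{Sel}}
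\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Ens}{\tilde{E}_{ns}}
\newcommand{\lrta}{\longrightarrow}

\begin{document}

\title[Selmer group and class group]{Relating Selmer group with class group\\ by counting roots of $x^p-x=d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Prasad and Shekhar constructs quotients of the class group of $\Q(E[p])$ from the $p$-Selmer group of an elliptic curve $E$ over $\Q$ with good reduction at $p$. We give a short proof in which the case-by-case study of the Galois representation at $p$ is replaced by the fact that $x^p-x=d$ has at most $p$ roots. Their hypothesis on wild ramification is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and $E$ an elliptic curve over $\Q$. Put $K=\Q(E[p])$ and $G=\Gal(K/\Q)\subset \GL_2(\F_p)$. The class group $\Cl_K$ is a $G$-module, and in analogy with the theorem of Herbrand and Ribet one would like to know when $E[p]$ is a quotient of it.

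Prasad and Shekhar \cite[Theorem 3.1]{PS} proved that the everywhere unramified classes in the $p$-Selmer group of $E$ have codimension at most one, and that they embed in $\Hom_G(\Cl_K,E[p])$. They assume that $E$ has good reduction at $p$, that its Tamagawa numbers are prime to $p$, that $E[p]$ is irreducible, and also the following, where $a_p(E)$ is the trace of Frobenius at $p$.
\begin{itemize}
\item[$(*)$] The representation $E[p]$ is wildly ramified at $p$ whenever $E$ is a non-CM curve, ordinary at $p$, with $a_p(E)\equiv 1 \bmod p$.
\end{itemize}

This note gives a simpler proof of their theorem, which makes no use of $(*)$; the statement is Theorem \ref{main}. The proof does not distinguish ordinary from supersingular reduction, or CM curves from the others, and it never looks at the action of $\Gal(\bar\Q_p/\Q_p)$ on $E[p]$. The only local inputs are the reduction map and the formal group. The upper bound for $\Hom_G(\Cl_K,E[p])$, which is a separate theorem of \cite{PS}, is not considered here.

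\section{Main question}

Most of the work in the proof of \cite[Theorem 3.1]{PS} goes into a local question.

\begin{question}\label{ques}
Suppose that $E$ has good reduction at the odd prime $p$, and let $\Q_p^{ur}$ be the maximal unramified extension of $\Q_p$. Does the image of $E(\Q_p)$ in $E(\Q_p^{ur})/pE(\Q_p^{ur})$ have at most $p$ elements?
\end{question}

One can approach this from $\Q_p$ or from $\Q_p^{ur}$. The first approach starts from the formula
\[ \dim_{\F_p} E(\Q_p)/pE(\Q_p)=1+\dim_{\F_p}E(\Q_p)[p], \]
and must then deal with the torsion term. In \cite{PS} there are four cases. The torsion term is shown to vanish, from the shape of the local Galois representation, when $E$ is ordinary with $a_p(E)\not\equiv1$, when it is ordinary and wildly ramified, and when it is supersingular. In the remaining CM case, a splitting of the $p$-adic representation is used to find a point which becomes divisible by $p$ over $\Q_p^{ur}$. Dainobu's extensions to symmetric powers \cite{D1} and to modular forms \cite{D2} keep hypotheses like $(*)$. The short arguments of Hiranouchi \cite{Hi} and Dainobu \cite[\S2.3]{D3} assume from the start that there is no local $p$-torsion, so they give only a part of the theorem.

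The torsion term can also be cancelled by cohomological means. The unramified subgroup of $H^1(\Q_p,E[p])$ has the same order as $E(\Q_p)[p]$, and it lies in the image of the Kummer map because $H^1(\Q_p^{ur}/\Q_p,E(\Q_p^{ur}))=0$. This vanishing rests on Lang's theorem and a lifting argument \cite[I.3.8]{Mi}. For comparisons of Selmer groups with class groups in this style, see Schaefer \cite{Sc} and \v{C}esnavi\v{c}ius \cite{Ce}.

We take the second approach, which needs neither the dimension formula nor these cohomological facts. The group $E(\Q_p^{ur})/pE(\Q_p^{ur})$ is the quotient of the additive group $\bar\F_p$ by a finite subgroup, and Frobenius has at most $p$ fixed points on any such quotient. There is no need to know which finite subgroup occurs, and this is why no cases arise.

\section{Class group and Selmer group}

For a prime $v$ of $\Q$, let $\kappa_v$ be the Kummer map from $E(\Q_v)/pE(\Q_v)$ to $H^1(\Q_v,E[p])$. The Selmer group $\Sel_p(E/\Q)$ consists of the classes in $H^1(\Q,E[p])$ whose restriction to $\Q_v$ is in the image of $\kappa_v$ for every $v$. For finite $v$, write $\kappa_v^{ur}$ for the Kummer map over $\Q_v^{ur}$. We shall use the restriction maps
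\[ \res_v^{ur}:\Sel_p(E/\Q)\lrta H^1(\Q_v^{ur},E[p]),\qquad
   \res_K:H^1(\Q,E[p])\lrta H^1(K,E[p]). \]

Fix a finite prime $v$ and a minimal Weierstrass equation for $E$ at $v$. Put $L=\Q_v^{ur}$, with ring of integers $\OO$, residue field $k=\bar\F_v$ and Frobenius automorphism $\varphi$. Let $\Ens$ be the smooth locus of the reduced curve, $E_0$ the group of points reducing into $\Ens$, and $E_1$ the kernel of reduction. The Tamagawa number is $c_v(E)=[E(\Q_v):E_0(\Q_v)]$. We recall two facts from Silverman's book \cite{Si}. They hold over every finite unramified extension of $\Q_v$, and hence over the union $L$.

\begin{enumerate}
\item[(i)] The sequence $0\to E_1(L)\to E_0(L)\to \Ens(k)\to0$ is exact, and over $k$ the group $\Ens$ is an elliptic curve, $\G_m$ or $\G_a$ (VII.2.1, III.2.5).
\item[(ii)] $E_1(L)$ is the group of points of the formal group of $E$ on $v\OO$ (VII.2.2). If $v\neq p$, multiplication by $p$ is bijective on it (IV.2.3). If $v=p$, then, $p$ being odd, the formal logarithm is an isomorphism $E_1(L)\cong p\OO$ (IV.6.4(b)). It commutes with $\varphi$, as its coefficients are in $\Q_p$.
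\end{enumerate}

The second part of the following lemma answers Question \ref{ques}.

\begin{lemma}\label{local}
The image of $E(\Q_v)$ in $E(L)/pE(L)$
\begin{enumerate}
\item is zero if $v\neq p$ and $p\nmid c_v(E)$;
\item has at most $p$ elements if $v=p$ and $E$ has good reduction at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both situations multiplication by $p$ on $\Ens(k)$ is surjective with finite kernel. The snake lemma for multiplication by $p$ on the sequence in (i) therefore gives an exact sequence
\[ \Ens(k)[p]\lrta E_1(L)/pE_1(L)\stackrel{\pi}{\lrta} E_0(L)/pE_0(L)\lrta 0, \]
whose first term is finite.

(1) The middle term is zero by (ii), so $E_0(L)=pE_0(L)$. For $P\in E(\Q_v)$ we get $c_v(E)P\in E_0(L)\subset pE(L)$. Since $c_v(E)$ is prime to $p$, it follows that $P\in pE(L)$.

(2) Here $E_0(L)=E(L)$. By (ii), $p^{-1}\log$ identifies the middle term with $\OO/p\OO=k$, on which $\varphi$ acts by $x\mapsto x^p$. Thus
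\[ \pi:k\lrta E(L)/pE(L) \]
is a surjective homomorphism with finite kernel $D$, and $\varphi(\pi(x))=\pi(x^p)$. If $\pi(x)$ is the class of a point of $E(\Q_p)$, then it is fixed by $\varphi$, so
\[ x^p-x\in D. \]
For each $d\in D$ the equation $x^p-x=d$ has at most $p$ roots, so there are at most $p|D|$ such $x$. Every class has exactly $|D|$ preimages under $\pi$. Hence at most $p$ classes come from $E(\Q_p)$.
\end{proof}

The next lemma is well known. Its proof is the one in \cite{PS}, written out with matrices (compare \cite[Proposition 15]{Se}).

\begin{lemma}\label{global}
If $G\subset\GL_2(\F_p)$ acts irreducibly on $\F_p^2$, then $H^1(G,\F_p^2)=0$.
\end{lemma}

\begin{proof}
This is clear if $p\nmid|G|$. Otherwise $G$ has an element of order $p$, which is unipotent and fixes a unique line. By irreducibility, some conjugate of it fixes a different line. Choose a basis along these two lines. Suitable powers of the two elements are then
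$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$,
and the square of their product is $z=-I$. So $z\in G$. For a cocycle $f$, the equality $f(gz)=f(zg)$ reads $2f(g)=f(z)-gf(z)$. As $p$ is odd, $f$ is a coboundary.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be an odd prime and $E$ an elliptic curve over $\Q$ such that
\begin{enumerate}
\item[(a)] the reduction of $E$ at $p$ is good;
\item[(b)] $p\nmid c_v(E)$ for all finite primes $v\neq p$;
\item[(c)] $G=\Gal(K/\Q)$ acts irreducibly on $E[p]$.
\end{enumerate}
Then
\[ \dim_{\F_p}\Ker(\res_p^{ur})\geq\dim_{\F_p}\Sel_p(E/\Q)-1, \]
and $\res_K$ restricts to an injection
\[ \Ker(\res_p^{ur})\lrta\Hom_G(\Cl_K,E[p])\subset H^1(K,E[p]). \]
\end{theorem}

\begin{proof}
Let $f\in\Sel_p(E/\Q)$ and let $v$ be a finite prime. The restriction of $f$ to $\Q_v$ is $\kappa_v(P)$ for some $P\in E(\Q_v)$. Hence $\res_v^{ur}(f)=\kappa_v^{ur}(P)$, which depends only on the class of $P$ modulo $pE(\Q_v^{ur})$. By Lemma \ref{local}, $\res_v^{ur}$ is zero for $v\neq p$, and the image of $\res_p^{ur}$ has at most $p$ elements. This proves the inequality.

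Now let $f\in\Ker(\res_p^{ur})$, so that $f$ is unramified at every finite prime. Then $\res_K(f)$ is a $G$-equivariant homomorphism $\Gal(\bar\Q/K)\to E[p]$ which kills the inertia groups at all finite primes. It also kills those at the infinite primes, as $p$ is odd. It therefore factors through the Galois group of the Hilbert class field of $K$, which the Artin map identifies with $\Cl_K$ as a $G$-module. Finally, by inflation-restriction the kernel of $\res_K$ is $H^1(G,E[p])$, which is zero by Lemma \ref{global}.
\end{proof}

The corollary drawn in \cite{PS} now holds without $(*)$ as well.

\begin{cor}\label{cor}
Assume {\rm (a)--(c)}. Then the $G$-module $E[p]$ is a quotient of $\Cl_K$ if $E(\Q)$ has rank at least $2$, if $\dim_{\F_p}\Sh(E)[p]\geq2$, or if $\Sh(E)[p^\infty]$ is finite and nonzero.
\end{cor}

\begin{proof}
The third condition implies the second, since the Cassels pairing on a finite $\Sh(E)[p^\infty]$ is alternating and nondegenerate \cite[X.4.14]{Si}. The Selmer group is an extension of $\Sh(E)[p]$ by $E(\Q)/pE(\Q)$, so in each case it has dimension at least $2$. Theorem \ref{main} gives a nonzero $G$-map $\Cl_K\to E[p]$, and this is onto by (c).
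\end{proof}

\begin{remark}
The passage from the two lemmas to the theorem follows \cite{PS}. Lemma \ref{local}(1) is standard; see \cite[Lemma 3.4]{AS}. The snake lemma for the reduction sequence is also a familiar tool, used by David and Weston \cite{DW} and by Hiranouchi \cite{Hi} to detect $p$-torsion over $p$-adic fields. The idea of studying points over the maximal unramified extension through maps to an additive group appears in Buium's theory of differential characters \cite{Bu}. The contribution of this note is the count of fixed points in Lemma \ref{local}(2), which we have not seen used for this problem.
\end{remark}

\begin{example}
Here is a curve for which $(*)$ fails. Take $p=3$ and
\[ E:\ y^2+xy=x^3+1, \]
the curve 433a1, which has rank $2$ \cite{Cr}. Its discriminant is $-433$, so (a) and (b) hold. It has multiplicative reduction at $433$, so it has no CM. The $3$-division polynomial $\psi(x)=3x^4+x^3+12x+1$ has no rational root, so (c) holds.

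Since $\psi(2)=81$ and $\psi'(2)=120$, Hensel's lemma gives a root $x_0\in\Z_3$ with $x_0\equiv2\bmod 3$. The equation of $E$ is $(2y+x)^2=4x^3+x^2+4$, and at $x_0$ the right side is $1$ mod $3$, hence a square. So $E(\Q_3)$ has a point $T$ of order $3$ with nonzero reduction. It follows that $E$ is ordinary at $3$ with $a_3(E)\equiv1\bmod3$. Over $\Q_3$, the module $E[3]$ is the direct sum of $\langle T\rangle$ and the kernel of reduction on $E[3]$, so it is tamely ramified. Thus $(*)$ does not hold, while Corollary \ref{cor} shows that $E[3]$ is a quotient of the class group of $\Q(E[3])$.
\end{example}

\end{document}
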